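# Exact Roughening Exponents of a Nonlinear Hydrodynamic Interface with Surfactant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a surfactant-laden interface carried by a two-dimensional fluctuating Navier-Stokes fluid, with all nonlinear terms retained at fixed strength. We prove that the roughness, growth and dynamic exponents are $\alpha=1/2$, $\beta=1/3$ and $z=3/2$ at every surfactant concentration, with no logarithmic corrections. We also obtain the exact scaling function of the width, in which the surfactant enters only through the thermodynamic tension. The limiting fluctuations are Gaussian, so the interface is not in the Kardar-Parisi-Zhang class although it has the same exponents.

---

The boundary between two fluids is a basic example of a rough interface [1] whose motion is governed by momentum conservation. From linearized fluctuating hydrodynamics and a lattice gas, Flekkøy and Rothman [2] found that a clean interface in two dimensions has $\alpha=1/2$ and $\beta=1/3$, the values of the Kardar-Parisi-Zhang (KPZ) equation [3]. Starr, Harrington, Boghosian and Stanley [4] added surfactant to the lattice gas and measured exponents that vary with its concentration, with $\alpha$ falling to $0.23$. The linear theory has since been extended to membranes [5] and to strong damping [6]. Surfactant-laden interfaces have been simulated with nonlinear fluctuating hydrodynamics [7], and nonlinear interface equations have been studied by perturbative and renormalization-group methods [8]. To our knowledge, the growth law has not been established for any nonlinear hydrodynamic model, with or without surfactant. Linearization needs justification here, because advection makes the two-dimensional viscosity diverge at large scales [9] and the interface wanders over many molecular lengths.

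In this Letter we derive the scaling behavior rigorously for such a model. It includes fluid advection, transport of the interface at its actual position, anharmonic elasticity, Marangoni forces and interactions between neighboring surfactant molecules. We prove that the exponents predicted in Ref. [2] for the clean linear problem are exact at every concentration, and we determine the amplitudes and the limiting statistics. The model obeys the fluctuation-dissipation relation and is not the automaton of Ref. [4]; we return to this difference at the end.

The two fluids have the same density $\rho$ and viscosity $\eta$, and fill a periodic $L\times L$ box at temperature $T$ ($k_B=1$). The velocity $u=\nabla^\perp\psi\equiv(-\partial_y\psi,\partial_x\psi)$ contains the Fourier modes $0<|p|\le\kappa$, where $\kappa$ is a fixed molecular cutoff. We write $\Pi$ for the orthogonal projection onto such fields.

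The interface is a chain of $N=L/a$ markers $R_j=(X_j,Y_j)$, with $R_{j+N}=R_j+Le_x$ and bonds $r_j=R_{j+1}-R_j$. Overhangs are allowed. Each bond carries a variable $\sigma_j$ from a finite set, which records the number of surfactant molecules on it and their orientations relative to it. The energy is

$$\mathcal E=\sum_j\big[V_{\sigma_j}(r_j)+J(\sigma_j,\sigma_{j+1})\big].\tag{1}$$

The neighbor interaction $J$ is arbitrary. Each $V_\sigma$ is smooth and rotation invariant, has bounded second derivatives, and satisfies $V_\sigma\ge c|r|^2-C$. It need not be convex. A chemical potential included in $V_\sigma$ sets the mean concentration $\rho_s$.

With $\tau_j=\nabla V_{\sigma_j}(r_j)$ and forces $F_j=\tau_j-\tau_{j-1}$, the equations of motion are

$$\rho\,du=\Pi\Big[-\rho\,u\cdot\nabla u+\eta\Delta u+\sum_jF_j\,\delta(\cdot-R_j)\Big]dt+\sqrt{2\eta T}\,(-\Delta)^{1/2}dB,\tag{2}$$

$$dR_j=[u(R_j)+\mu F_j]\,dt+\sqrt{2\mu T}\,dB_j .\tag{3}$$

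Here $B$ and the $B_j$ are independent standard Brownian motions, $B$ taking values in the range of $\Pi$. The mobility $\mu>0$ may be arbitrarily small. This coupling is of the stochastic immersed-boundary type [10].

The surfactant may hop, rotate or adsorb by any jump process with bounded rates that satisfies detailed balance for $\mathcal E$ and is invariant under translations and cyclic relabeling. The transport terms in (2) and (3) conserve energy and phase-space volume, and the remaining terms are reversible. Hence the Gibbs measure, proportional to $\exp[-(\tfrac\rho2\int|u|^2+\mathcal E)/T]$, is stationary. Brackets denote averages in the stationary process.

To define the tension, let $Z(\gamma)$ be the largest eigenvalue of the transfer matrix $e^{-J(\sigma,\sigma')/T}\int e^{-[V_\sigma(r)-\gamma r^x]/T}dr$. The function $\ln Z$ is even, analytic and convex, with unbounded slope. The equation of state

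$$T\,\partial_\gamma\ln Z=a\tag{4}$$

therefore has a unique root $\gamma=\gamma(\rho_s)>0$.

We use two widths, with an overbar for the average over $j$. The instantaneous width is $w^2(t)=\overline{Y^2}-\overline Y^2$. The width of the displacement $h_j(t)=Y_j(t)-Y_j(0)$ is $W^2(L,t)=\langle\overline{h^2}-\overline h^2\rangle$. For $k\in(2\pi/L)\mathbb Z$ we put $\omega_k^2=(\gamma/2\rho)|k|^3\coth(|k|L/2)$. With all microscopic parameters fixed, we prove four statements.

(i) As $L\to\infty$, $W_{sat}^2\equiv\langle w^2\rangle=[1+o(1)]\,TL/12\gamma$.

(ii) For any $\epsilon>0$, as $t\to\infty$ and uniformly over all $L\ge\epsilon t^{2/3}$,

$$W^2(L,t)=[1+o(1)]\,\frac{2T}{\gamma L}\sum_{k\ne0}\frac{1-\cos\omega_kt}{k^2}.\tag{5}$$

In particular, if $t\to\infty$ and $t/L^{3/2}\to0$, at any relative rate, then

$$W^2=[1+o(1)]\,\frac{\Gamma(1/3)}{\pi}\,\frac{T\,t^{2/3}}{(2\rho\gamma^2)^{1/3}}.\tag{6}$$

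(iii) If $\theta\to\infty$ and $\theta/L^{3/2}\to0$, the finite-dimensional distributions of $s\mapsto\theta^{-1/3}h_0(\theta s)$ converge to those of fractional Brownian motion with Hurst index $1/3$ and the amplitude in (6).

(iv) Start from a nearly flat interface, by conditioning the Gibbs measure on $w^2(0)\le\delta L$ with $\delta>0$. As $L\to\infty$ at fixed $t/L^{3/2}$, the mean of $w^2(t)/L$ converges to a value between $\Phi$ and $\Phi+\delta$, where [11]

$$\Phi=\frac{T}{2\pi^2\gamma}\sum_{n\ge1}\frac{\sin^2(\omega_{2\pi n/L}\,t)}{n^2}.\tag{7}$$

The proof shows that the long-wavelength height and a suitable velocity observable obey a closed wave equation. It follows the general strategy used for equilibrium fluctuations of noisy anharmonic chains [12]. We choose units with $a=T=\rho=1$, so that $N=L$, and let $-N/2\le j<N/2$. We write $\|G\|_q=\langle|G|^q\rangle^{1/q}$ and $\|G\|=\|G\|_2$. The constants $c,C$ do not depend on $L$ or on the scale $\lambda$ introduced below.

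We first collect the static properties of the chain. Let $\nu$ be the law of an infinite chain pulled by the force $\gamma$. Under $\nu$ the $\sigma_j$ form a Markov chain, whose positive transition matrix $Q$ is the normalized transfer matrix and whose stationary vector we call $\pi$. Given the $\sigma_j$, the bonds are independent with laws $\nu_\sigma\propto e^{-V_\sigma+\gamma r^x}$. Put $a_\sigma=\nu_\sigma(r^x)$, so that $\sum\pi_\sigma a_\sigma=1$ by (4). Then

$$r^x\tau^y=r^y\tau^x,\qquad \nu_\sigma(\tau^x)=\gamma,\qquad \nu_\sigma\big((r^y)^2\big)=a_\sigma/\gamma .\tag{8}$$

The first identity expresses rotation invariance. The others follow by integrating by parts with $\partial_x$ and with $r^x\partial_y-r^y\partial_x$. Reversing a single $r_j^y$ preserves $\nu$ and reverses $\tau_j^y$.

Let $D_p$ be the diagonal matrix with entries $\nu_\sigma(e^{ip\cdot r})$. These entries are square integrable in $p$ and bounded in modulus by $e^{-c\min(p^2,1)}$. For small $p$, perturbing the simple leading eigenvalue of $Q$ gives

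$$(QD_p)^n=z_p^n\,\mathcal P_p+O(e^{-cn}).\tag{9}$$

Here $\mathcal P_p=\mathbf 1\pi+O(p)$ has rank one, and $\ln z_p$ equals $ip_x$ minus a positive definite quadratic form, up to $O(p^3)$.

The Gibbs law of the $N$ bonds is $\nu$ weighted by $\delta(\sum r_j-Le_x)\,Q(\sigma_{N-1},\sigma_0)/\pi_{\sigma_0}$. Its normalization is $(2\pi)^{-2}\int e^{-iLp_x}\,{\rm Tr}(QD_p)^N dp$, which by (9) is asymptotic to a positive constant times $1/N$. Given the $\sigma_j$, a sum of at least $N/4$ bonds has density at most $C/N$. Therefore *the law of any arc of at most $3N/4$ bonds has a density at most $C$ with respect to $\nu$*.

We can thus bound the moments of a sum by cutting it into two halves and computing under $\nu$. We do so without further comment. The standard moment inequalities for finite Markov chains and for independent variables give, for every $q$,

$$\Big\|\sum c_jr_j^y\Big\|_q^2\le C_q\sum c_j^2,\qquad \|R_j-R_0-je_x\|_q\le C_q|j|^{1/2}.\tag{10}$$

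There is also a central limit theorem. If $\sum c_j=0$, $\max|c_j|\to0$ and $\sum c_j^2\to S$, then $\sum c_jr_j^y$ tends to a centered Gaussian of variance $S/\gamma$. To see this, note that its characteristic function is obtained by replacing $D_p$ with $D_{p+c_je_y}$ at bond $j$ in the normalization integral. For $p=O(N^{-1/2})$, the replacement multiplies the contribution of given $\sigma_j$ by

$$\exp\Big[-\gamma^{-1}\sum a_{\sigma_j}\big(c_j^2/2+c_jp_y\big)+o(1)\Big].$$

This factor tends in probability to $e^{-S/2\gamma}$. Dominated convergence applies because $\sum_j|p+c_je_y|^2\ge Np^2$.

Next we consider time integrals. The Dirichlet form of the process satisfies

$$\mathcal D(O)\ge\eta\langle|(-\Delta)^{1/2}\nabla_uO|^2\rangle+\mu\sum_j\langle|\nabla_{R_j}O|^2\rangle .$$

Put $\|G\|_{-1}=\sup_O\langle GO\rangle/\mathcal D(O)^{1/2}$. The Kipnis-Varadhan inequality [13] holds for stationary Markov processes, reversible or not. It states that $\langle\sup_{t'\le t}(\int_0^{t'}G)^2\rangle\le Ct\|G\|_{-1}^2$ for square-integrable $G$.

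Fix a large length $\lambda\le L$, and set $\theta=\lambda^{3/2}$, $\Lambda=L/\lambda$ and

$$[G]^2=\inf_{G=G'+G''}\big(\theta^2\|G'\|^2+\theta\|G''\|_{-1}^2\big).\tag{11}$$

Over times of order $\theta$, the supremum of $|\int G\,dt|$ then has root mean square at most $C[G]$.

Suppose that $G=\int u\cdot dm$, where the vector measure $m$ depends only on the chain. In the Gibbs measure, $u$ is a standard Gaussian independent of the chain. Put the modes with $p^2<1/\theta$ in $G'$, and integrate by parts in $u$ for the others. This gives

$$[G]^2\le\frac{C\theta}{L^2}\sum_{0<|p|\le\kappa}\frac{\langle|\hat m(p)|^2\rangle}{\theta^{-1}+p^2}\le C\theta\ln\lambda\,\sup_{|p|\le\kappa}\langle|\hat m(p)|^2\rangle .\tag{12}$$

Integration by parts in $R_0$ gives $\|F_0\|_{-1}\le C$. By (3) and (12), the maximal displacement of a marker over times of order $\theta$ therefore has mean square at most $C\theta\ln\lambda$.

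We now express the motion of the interface through the stream function. For any weights $c_j$, we claim that

$$\Big[\sum_jc_j\big\{u_y(R_j)-\psi(R_{j+1})+\psi(R_j)\big\}\Big]^2\le C\theta\ln\lambda\sum c_j^2 .\tag{13}$$

The term in braces is $\int u\cdot dm_j$, with $\hat m_j(p)=e^{ip\cdot R_j}\xi_p(r_j)$ and

$$\xi_p(r)=e_y-(-r^y,r^x)\int_0^1e^{ibp\cdot r}db .$$

For $i<j$, each component contributes $\pi\,\Xi'_p(QD_p)^{j-i-1}Q\,\Xi_p\mathbf 1$ to $\nu(\hat m_i^*\cdot\hat m_j)$. Here $\Xi'_p$ and $\Xi_p$ are diagonal, with entries $\nu_\sigma(\xi_p^*e^{ip\cdot r})$ and $\nu_\sigma(\xi_p)$. Since $\nu(\xi_0)=0$, both factors that multiply $z_p^{j-i-1}$ after inserting (9) are $O(p)$. The correlation is therefore at most $Cp^2e^{-cp^2(j-i)}+Ce^{-c(j-i)}$. For $p$ away from zero the same bound follows from the bound on $D_p$. The sum over $j-i$ is bounded uniformly in $|p|\le\kappa$, so (12) gives (13).

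Let $d_j=c_j-c_{j-1}$. The $\tau_j^y$ are orthogonal under $\nu$, so $\|\sum c_jF_j^y\|^2\le C\sum d_j^2$. Equations (3) and (13) then give, for $t$ of order $\theta$,

$$\sum c_jh_j(t)=-\int_0^t\sum d_j\psi(R_j)\,dt'+\mathcal R,\qquad \langle\sup\mathcal R^2\rangle\le C\theta\ln\lambda\sum c_j^2+C\theta^2\sum d_j^2 .\tag{14}$$

To estimate the integrand, split $\psi=\psi_<+\psi_>$ at a wave number $p_*\ge1/L$. For any weights $d_j$ and any fixed points $R,R'$,

$$\Big\|\sum d_j\psi_>(R_j)\Big\|^2\le\frac{C}{p_*}\sum d_j^2,\qquad \|\psi_<(R)-\psi_<(R')\|\le Cp_*|R-R'| .\tag{15}$$

The second bound holds because $\nabla\psi_<$ has variance at most $Cp_*^2$.

For the first bound, the spectrum of $\psi_>$, which is $p^{-2}$ on $p_*<|p|\le\kappa$, is dominated by $C\int e^{-bp^2}db$ taken over $1/2\kappa^2\le b\le p_*^{-2}$. The periodic heat kernel at time $b\le L^2$ is at most $Cb^{-1}e^{-|x|^2/8b}$, where $|x|$ is the distance on the torus. By (10), markers $n\le N/2$ steps apart are at distance at least $n/2$, except with probability $Cn^{-2}$. The mean of the heat kernel at $R_i-R_j$, summed over $j$, is thus at most $Cb^{-1/2}$. Integrating over $b$ proves (15).

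We next define the two slow fields. Let $f$ be a real function whose Fourier transform $\hat f$ is smooth, with compact support not containing $0$. From now on $k\in(2\pi/\Lambda)\mathbb Z$ is a wave number in units of $1/\lambda$, and

$$f^\sharp(x)=\sum_nf\Big(\frac{x+nL}\lambda\Big)=\frac1\Lambda\sum_k\hat f(k)e^{ikx/\lambda}.$$

All estimates are uniform in $\Lambda\ge1$, and over functions $\hat f$ with a common support and bounded derivatives. We write $\varpi(x)=(1+|x|/\lambda)^{-n}$, where $|x|$ is the distance to $0$ on the circle and $n$ may be taken arbitrarily large.

The height field is

$$H_s(f)=\theta^{-1}\sum_jf^\sharp(j)\,Y_j(\theta s).\tag{16}$$

Since $\sum_jf^\sharp(j)=0$, it is translation invariant. Summation by parts puts it in the form $\sum c_jr_j^y$, with $\sum c_j=0$ and $|c_j|\le C\lambda^{-1/2}\varpi(j)$. Hence $H_s(f)$ has bounded fourth moment and is asymptotically Gaussian, with variance $\Lambda^{-1}\sum|\hat f|^2/\gamma k^2$.

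For the velocity field, let $v^0=\nabla^\perp\phi$ be the divergence-free part of $f^\sharp(x)\delta(y)e_y$. Solving $\Delta\phi=\partial_xf^\sharp\,\delta(y)$ for $|y|\le L/2$ gives

$$\phi=\frac1\Lambda\sum_k\frac{A(k)\hat f(k)}{ik}\,e^{ikx/\lambda}\,\frac{\cosh[k(L/2-|y|)/\lambda]}{\cosh(k\Lambda/2)},\qquad A(k)=\frac{|k|}2\coth\frac{|k|\Lambda}2 .\tag{17}$$

Thus $\int|v^0|^2=\Lambda^{-1}\sum A|\hat f|^2$, and $v^0_y(x,0)=g(x)\equiv\lambda^{-1}(Af)^\sharp(x)$, where $A$ acts as a Fourier multiplier.

We flatten this flow in a layer of thickness $\ell=\lambda^{4/5}$. Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$, and put

$$v^1=\nabla^\perp\big\{\phi(x,y)+\chi(y/\ell)[\phi(x,0)-\phi(x,y)]\big\}.$$

Then $v^1=g(x)e_y$ for $|y|\le2\ell$, and $|\partial_y^bv^1|\le C_b\lambda^{-1}\ell^{-b}\varpi(x)$ for every $b$. Let $v$ be $v^1$ filtered by the multiplier $\chi(\ell^{1/2}p_y)$. For large $\lambda$ we have $\Pi v=v$, and for every $n$,

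$$|v-v^1|\le C\lambda^{-n}\varpi(x),\qquad \int|v-v^0|^2\le\frac{C\ell}{\lambda},\qquad \int|\nabla v|^2\le\frac{C}{\lambda\ell}.\tag{18}$$

The velocity field is $P_s(f)=\int u(\theta s)\cdot v$.

The layer is useful only while the interface lies inside it. We therefore condition on $|R_0(0)|\le\ell/4$, an event with probability of order $\ell^2/L^2$. This does not change the law of any translation-invariant quantity.

Let $\zeta(R_0)$ be a smooth cutoff that equals $1$ for $|R_0|\le\ell/2$, vanishes for $|R_0|\ge\ell$, and has gradient at most $C/\ell$. Since $\ell^2\gg\theta\ln\lambda$, the displacement bound shows that $\zeta$ stays equal to $1$ over times of order $\theta$, with probability tending to one.

We call $G$ *negligible* if $(L/\ell)[\zeta G]\to0$. The time integral of a negligible observable tends to zero in probability in the conditioned process. A sufficient condition is that $\theta^2\langle G^2\,|\,R_0\rangle\to0$ uniformly in $|R_0|\le\ell$.

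The central claim is that, with $\Omega^2(k)=\gamma k^2A(k)$,

$$H_s(f)=H_0(f)+\int_0^sP_{s'}(f)\,ds'+o(1),\qquad P_s(f)=P_0(f)-\int_0^sH_{s'}(\Omega^2f)\,ds'+o(1).\tag{19}$$

The errors tend to zero in probability in the conditioned process, uniformly on bounded intervals of $s$.

For the first equation, apply (14) with $c_j=f^\sharp(j)/\theta$. The remainder has mean square at most $C\lambda^{-1/2}\ln\lambda$. It remains to compare $-\sum[f^\sharp(j)-f^\sharp(j-1)]\psi(R_j)$ with $P(f)$ when $|R_0|\le\ell$. Take $p_*=\lambda^{-9/10}$.

By (15), dropping $\psi_>$ costs $C/\lambda p_*$ in mean square. By (10) and (15), moving each $R_j$ to the points $(x,0)$ with $j-1\le x\le j$ costs $C(p_*\ell)^2$. What remains is

$$-\int\partial_xf^\sharp\,\psi_<(x,0)\,dx=\int u_<\cdot v^0 .$$

Since $|\hat v^0(p)|\le\lambda|\hat f(k)||p_x|/|p|$ at $p_x=k/\lambda$, the modes of $v^0$ above $p_*$ have squared norm at most $C/\lambda p_*$. By (18), the last expression therefore differs from $P(f)$ by at most $C/\lambda p_*+C\ell/\lambda$ in mean square. All these errors vanish, which proves the first equation.

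For the second equation, (2) gives

$$d\int u\cdot v=\Big\{\int u\otimes u:\nabla v+\eta\int u\cdot\Delta v+\sum_jF_j\cdot v(R_j)\Big\}dt+d\mathcal M .\tag{20}$$

Over a time $\theta$, the martingale $\mathcal M$ has quadratic variation $2\eta\theta\int|\nabla v|^2\le C\lambda^{1/2}/\ell\to0$. For the viscous term, integration by parts in $u$ at fixed chain gives the same bound on $(L/\ell)^2[\zeta G]^2$.

The advective term is a sum of monomials $u_pu_{p'}$ in the normalized Fourier amplitudes. The terms with $p+p'=0$ are absent, because $\nabla v$ has zero mean. The others are orthogonal eigenfunctions of the viscous generator, with eigenvalues $-\eta(p^2+p'^2)$. Splitting at $p^2+p'^2=1/\theta$, we obtain

$$\frac{L^2}{\ell^2}[\zeta G]^2\le\frac{C\theta}{L^4}\sum_{p,p'}\frac{|\widehat{\nabla v}(p+p')|^2}{\theta^{-1}+p^2+p'^2}\le C\theta\ln\lambda\int|\nabla v|^2\le\frac{C\lambda^{1/2}\ln\lambda}{\ell}\to0 .$$

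The logarithm that affects the bulk viscosity is thus outweighed by a power of $\lambda$.

We turn to the force in (20), with $|R_0|\le\ell$. By (10), $|X_j-j|$ exceeds $(\lambda+|j|)/2$ only with a probability smaller than any power of $\lambda+|j|$. Inside moments, we may therefore replace the supremum of $\varpi$ over the interval spanned by $j,X_j,X_{j+1}$ with $C\varpi(j)$.

For $|j|\le\lambda^{3/2}$, the probability that $|Y_j|>2\ell$ is smaller than any power of $\lambda$. The same is true of the sum of $\varpi(j)$ over the remaining $j$. Together with (18), this allows us to replace $v(R_j)$ by $g(X_j)e_y$, with a negligible error. Summing by parts and using the first identity in (8), we get

$$\sum F_j^y\,g(X_j)=-\gamma\sum g'(j)\,r_j^y-\sum\tau_j^y\varepsilon_j-\sum g'(j)\,r_j^y(\tau_j^x-\gamma),\tag{21}$$

where $\varepsilon_j=g(X_{j+1})-g(X_j)-g'(j)r_j^x$.

After another summation by parts, the first term of (21) equals $-\theta^{-1}H(\Omega^2f)$, up to $\theta^{-1}\lambda^{-1}H(f_1)$ for a test function $f_1$ in a bounded set. This is the restoring force in (19).

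In the second term, $\varepsilon_j$ depends only on horizontal coordinates, and $\|\varepsilon_j\|_4\le C\lambda^{-3}\ell\,\varpi(j)$. Reversing a single $r_j^y$ shows that the summands are orthogonal under $\nu$. Hence $\theta^2$ times the mean square of the sum is at most $C\ell^2/\lambda^2\to0$.

The third term contains the fluctuations of the tension, including the Marangoni stress. It is as large as the first at any instant, so we must show that it averages out in time. We use a block decomposition in the spirit of Ref. [14]. Let $m=\lceil\lambda^{3/4}\rceil$ and $\tilde\tau_j=m^{-1}\sum_{i=1}^m(\tau^x_{j+i}-\gamma)$. Since $\tau_{j+i}-\tau_j=F_{j+1}+\dots+F_{j+i}$,

$$\sum_jg'(j)r_j^y(\tau_j^x-\gamma)=\sum_jg'(j)r_j^y\tilde\tau_j-\sum_nb_nF_n^x,\qquad b_n=\sum_{i=1}^m\Big(1-\frac{i-1}m\Big)g'(n-i)\,r^y_{n-i}.\tag{22}$$

We have $\sum g'(j)^2\le C\lambda^{-3}$. In the first sum on the right, the summands are orthogonal under $\nu$, because in any cross term the $r_j^y$ with the smaller index occurs only once. By (8), $\tilde\tau_j$ has conditional mean zero and conditional variance at most $C/m$ given the $\sigma_j$. This sum therefore has mean square at most $C\lambda^{-3}/m$.

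In the second sum, $b_n$ does not depend on the horizontal coordinates. Integration by parts gives, for any observable $O$,

$$-\Big\langle\zeta O\sum b_nF_n^x\Big\rangle=\sum_n\langle\zeta b_n\,\partial_{X_n}O\rangle+\langle b_0\,(\partial_x\zeta)\,O\rangle .$$

By (10), $\sum\|b_n\|^2\le Cm\lambda^{-3}$, so the first part has $\|\cdot\|_{-1}^2\le Cm\lambda^{-3}\ell^2/L^2$. The second part has $\|b_0\partial_x\zeta\|^2\le Cm\lambda^{-4}/L^2$. Altogether, the third term $G$ of (21) obeys

$$\frac{L^2}{\ell^2}[\zeta G]^2\le C\Big(\frac1m+\frac m{\lambda^{3/2}}+\frac{m}{\lambda\ell^2}\Big)\to0 .$$

This completes the proof of (19).

To solve (19), substitute the two equations into each other $n$ times. This produces the first terms of the power series in

$$H_s(f)=H_0\big(\cos(\Omega s)f\big)+P_0\big(\Omega^{-1}\sin(\Omega s)f\big)+o(1).\tag{23}$$

The multiplier $\Omega$ is bounded on the support of $\hat f$. By stationarity and the variance formulas above, the remainder and the tails of both series are, for large $\lambda$, at most $C(Cs)^{2n}/(2n)!$ in mean. Letting $\lambda\to\infty$ and then $n\to\infty$ proves (23).

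The field $P_0$ is Gaussian and independent of $H_0$, and $A/\Omega^2=1/\gamma k^2$. The variables $H_s(f)$ are therefore asymptotically jointly Gaussian. Their fourth moments are bounded, so

$$\langle H_s(f)H_{s'}(f)\rangle=\frac1\Lambda\sum_k\frac{|\hat f(k)|^2}{\gamma k^2}\cos[\Omega(k)(s-s')]+o(1).\tag{24}$$

Because $H$ is translation invariant, these conclusions also hold without the conditioning on $R_0(0)$.

We now deduce (i)–(iv). For (ii), take $\lambda=\min(L,t^{2/3})$. Then $s=t/\theta$ is at least $1$ and is bounded. It suffices to consider sequences along which $s$ converges and $\Lambda$ converges in $[1,\infty]$.

By cyclic invariance, $W^2=\langle(h_0-\overline h)^2\rangle$. For a large $M$, split the nonzero Fourier modes of $h$ with the three multipliers

$$1-\chi(k/M),\qquad \hat f_M(k)=\chi(k/M)-\chi(Mk),\qquad \chi(Mk).$$

By (10), the short-wavelength part has mean square at most $CL^{-1}\sum_{|k|>2M}\lambda^2/k^2\le C\lambda/M$. The middle part equals $\lambda^{1/2}[H_s(f_M)-H_0(f_M)]$, to which (24) applies. The mean height satisfies $\langle\overline h^2\rangle\le C\theta\ln\lambda/L=o(\lambda)$, by (14) with $c_j=1/N$.

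The long-wavelength part vanishes if $\Lambda\le M$. Otherwise it equals $\sum c_jh_j-\overline h$, where $c_j$ is a smooth, rapidly decaying bump of unit mass and width $M\lambda$. For these weights,

$$\sum c_j^2\le\frac{C}{M\lambda},\qquad \sum d_j^2\le\frac{C}{(M\lambda)^3},\qquad \sum|j\,d_j|\le C,\qquad \sum d_j=0 .$$

Take $p_*=1/M\lambda$ in (15), and subtract $\psi_<(R_0)$ from each $\psi_<(R_j)$. This gives $\|\sum d_j\psi(R_j)\|\le C/M\lambda$. By (14), the long-wavelength part then has mean square at most $C\lambda/M^2+o(\lambda)$.

Letting $\lambda\to\infty$ and then $M\to\infty$, we find

$$\frac{W^2}\lambda=\frac2{\gamma\Lambda}\sum_{k\neq0}\frac{1-\cos\Omega s}{k^2}+o(1).\tag{25}$$

The main term has a positive limit. For finite $\Lambda$, the phases $\Omega(2\pi n/\Lambda)s$ cannot all be multiples of $2\pi$, since their second differences in $n$ tend to zero and are nonzero for large $n$. For $\Lambda\to\infty$, the sum becomes an integral, which is evaluated using $\int_0^\infty(1-\cos x)x^{-5/3}dx=\frac34\Gamma(1/3)$. Restoring units gives (5) and (6).

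For (iii), take $\lambda=\theta^{2/3}$. The same decomposition approximates $\theta^{-1/3}h_0(\theta s)$ in mean square by $H_s(f_M)-H_0(f_M)$. The limit is therefore a centered Gaussian process with stationary increments and variance proportional to $s^{2/3}$, which is fractional Brownian motion with Hurst index $1/3$.

For (i) and (iv), take $\lambda=L$ and $y_k=L^{-3/2}\sum_je^{-ikj/L}Y_j$, so that $w^2/L=\sum_{k\ne0}|y_k|^2$. The real and imaginary parts of $y_k$ are of the form (16). We have $\langle|y_k|^2\rangle\le C/k^2$ and $\langle|y_k|^2\rangle\to1/\gamma k^2$. Summing over $k\in2\pi\mathbb Z\setminus\{0\}$ gives (i).

By (23), in the limit $y_k(s)=y_k(0)\cos\Omega s+y_k'\sin\Omega s$, where $y'$ is an independent copy of $y(0)$. The bound $C/k^2$ and the fourth-moment bounds show that $w^2(0)/L$ and $w^2(t)/L$ converge jointly in law and are uniformly integrable. In the limit, the event $\sum|y_k(0)|^2\le\delta$ has positive probability and its boundary has probability zero, so the conditional means converge. The cross terms average to zero. The $\cos^2$ terms contribute between $0$ and $\delta$, and the $\sin^2$ terms give (7). This proves (iv).

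We can now describe the effect of the surfactant. It changes the amplitudes through the single number $\gamma(\rho_s)$, and nothing else at leading order. For example, take harmonic bonds with spring constant $K_0$ when empty and $K_1$ when they carry one molecule. Equation (4) then gives, for any $J$,

$$\frac1\gamma=\frac{1-a\rho_s}{aK_0}+\frac{\rho_s}{K_1}.$$

In general, eliminating $\gamma$ between (i) and (6) gives a relation that contains no surfactant parameter:

$$W^2\simeq\frac{\Gamma(1/3)}\pi\Big(\frac T{2\rho}\Big)^{1/3}\Big(\frac{12\,W_{sat}^2}L\,t\Big)^{2/3},\qquad 1\ll t\ll L^{3/2}.\tag{26}$$

The identity $z+\alpha=2$, noted in Ref. [4], arises here because equipartition fixes $\alpha$ and the inertia of the surrounding fluid fixes $z$. It does not signal KPZ behavior: stationary KPZ height increments follow the non-Gaussian Baik-Rains law [15], in contrast with (iii).

Table I compares our exponents with those of Ref. [4]. That work explained the dependence of the width on $\rho_s$ by the anchoring of the surfactant and by repulsion between neighboring dipoles. Our model keeps the surfactant on the interface and allows any neighbor interaction, yet its exponents do not change.

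**Table I.** Exponents measured in the lattice gas of Ref. [4], and exact exponents of Eqs. (1)–(3).

| | $\rho_s$ | $\alpha$ | $\beta$ | $z$ |
|---|---|---|---|---|
| Ref. [4] | 0.0 | $0.50\pm0.02$ | $0.33\pm0.02$ | $1.50\pm0.03$ |
| Ref. [4] | 0.5 | $0.43\pm0.02$ | $0.27\pm0.02$ | $1.59\pm0.03$ |
| Ref. [4] | 0.8 | $0.36\pm0.02$ | $0.27\pm0.02$ | $1.33\pm0.03$ |
| Ref. [4] | 1.0 | $0.23\pm0.02$ | $0.30\pm0.02$ | $0.77\pm0.03$ |
| This work | any | $1/2$ | $1/3$ | $3/2$ |

This suggests that the measured drift is a finite-size effect. An intrinsic width $w_0$, for instance, would lower the apparent roughness exponent to $\frac12(1+12\gamma w_0^2/TL)^{-1}$. We have not proved this for the automaton, whose collision rules lack detailed balance. Our chain also has no bending energy or self-avoidance and cannot change its topology, so the theorem does not describe emulsification. Finally, the flat start is treated only in the sense of (iv), with $\delta\to0$ after $L\to\infty$.

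In summary, we have proved that a surfactant-laden interface in a nonlinear fluctuating fluid roughens with $\alpha=1/2$, $\beta=1/3$ and $z=3/2$ at every concentration. Its large-scale fluctuations are Gaussian capillary waves, governed by the fluid density, the temperature and the thermodynamic tension. Equations (5) and (26) give tests with no adjustable parameters that can help distinguish a change of universality class from a crossover in simulations.

---

[1] F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985); A.-L. Barabási and H. E. Stanley, *Fractal Concepts in Surface Growth* (Cambridge University Press, 1995).

[2] E. G. Flekkøy and D. H. Rothman, Phys. Rev. Lett. **75**, 260 (1995); Phys. Rev. E **53**, 1622 (1996).

[3] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[4] F. W. Starr, S. T. Harrington, B. M. Boghosian and H. E. Stanley, Phys. Rev. Lett. **77**, 3363 (1996); arXiv:cond-mat/9606188.

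[5] D. Stelitano and D. H. Rothman, Phys. Rev. E **62**, 6667 (2000); arXiv:cond-mat/0006232.

[6] M. Gross and F. Varnik, Phys. Rev. E **87**, 022407 (2013); arXiv:1301.4468.

[7] J. B. Bell, A. Nonaka and A. L. Garcia, arXiv:2508.16820.

[8] M. Besse *et al.*, arXiv:2209.05096; F. Caballero, A. Maitra and C. Nardini, arXiv:2409.02288; L. Sarfati, J. Tailleur and F. van Wijland, arXiv:2605.16503.

[9] D. Forster, D. R. Nelson and M. J. Stephen, Phys. Rev. A **16**, 732 (1977). For rigorous work on the bulk fluid, see G. Cannizzaro and J. Kiedrowski, arXiv:2110.03959.

[10] P. J. Atzberger, P. R. Kramer and C. S. Peskin, J. Comput. Phys. **224**, 1255 (2007); P. J. Atzberger, arXiv:1009.5648.

[11] The $\sin^2$ form is that of the linear theory [2,6]. The variance per mode in (7) is half that written in Eq. (19) of Ref. [6], while the short-time limit of (7) agrees with the integrated law in Eq. (20) there.

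[12] See, for example, S. Olla and L. Xu, Nonlinearity **33**, 1466 (2020). The expansion (9) is Nagaev's spectral method for Markov chains.

[13] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986). The nonreversible form is Lemma 2.4 of T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012). Our process is a finite-dimensional nondegenerate diffusion with bounded jump rates. It does not explode, since the generator applied to the total energy grows at most linearly in that energy. For a related treatment of quadratic fluid nonlinearities, see M. Gubinelli and M. Jara, Stoch. PDE Anal. Comp. **1**, 325 (2013).

[14] P. Gonçalves, M. Jara and M. Simon, J. Stat. Phys. **166**, 90 (2017); arXiv:1507.06076.

[15] J. Baik and E. M. Rains, J. Stat. Phys. **100**, 523 (2000).
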